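\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}
\numberwithin{equation}{section}

\newcommand{\uu}{\mathsf{u}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\nn}{\mathsf{n}}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\com}{\operatorname{com}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Symmetric, composite, and stretched diagrams]{Skew Schur functions of symmetric, composite, and stretched diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05E05; Secondary 05A19, 05E10}
\keywords{descent set, Littlewood--Richardson coefficient, ribbon, skew diagram, skew Schur function}

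\begin{abstract}
Two skew diagrams have the same skew Schur function exactly when their standard Young tableaux have the same multiset of descent sets. McNamara and van Willigenburg conjectured that every such coincidence arises by factoring a diagram and rotating some of the factors. We prove this for families of diagrams with no bound on their thickness or on their number of thick parts. A connected diagram that is fixed by rotation through $180^\circ$ is determined by its skew Schur function. More generally, we find all coincidences involving a composition of such diagrams and ribbons, and for an arbitrary connected diagram $D$ we reduce the problem for its composition with a ribbon to the problem for $D$. Finally, we classify, for all skew diagrams, the coincidences that survive stretching: only the trivial ones do.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

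Skew Schur functions are the characters of the skew representations of the general linear groups, and their Schur coefficients are the Littlewood--Richardson numbers. Their coefficients in the fundamental quasisymmetric basis count standard Young tableaux by descent set. Bessenrodt and van Willigenburg \cite{BvW} determined the shapes whose tableaux can be told apart by their descent sets. It is a much harder matter to decide which \emph{shapes} can be told apart by the descent sets of their tableaux, that is, when two skew Schur functions are equal.

Billera, Thomas and van Willigenburg \cite{BTvW} solved this problem for ribbons. Reiner, Shaw and van Willigenburg \cite{RSvW} reduced it to connected diagrams and found many equalities. McNamara and van Willigenburg \cite{MvW} unified these through a composition $D\circ_W E$ of diagrams. They conjectured \cite[Conjecture 5.7]{MvW} that two connected diagrams have the same skew Schur function if and only if they have factorizations that agree up to rotating factors through $180^\circ$, and that each class of such diagrams has size a specific power of two.

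Sufficiency was proved under an extra hypothesis in \cite{MvW}, and in general by Olson-Harris \cite{OH}. Necessity has proved far more resistant. Beyond ribbons, it has been established for partitions \cite{vW}, for diagrams with multiplicity free Schur expansion \cite{Gutschwager}, and, by Jin and Li \cite{JinLi}, for diagrams that differ from a ribbon by a single $2\times m$ or $m\times 2$ block. For an arbitrary diagram, the main known necessary condition is the equality of row overlaps \cite{RSvW}.

In this paper we prove necessity for families in which the diagrams can have any number of thick parts, of any shape. Call a diagram \emph{symmetric} if rotation fixes it, and write $\circ$ for $\circ_\emptyset$. Our main results are as follows.
\begin{enumerate}[(i)]
\item A connected symmetric diagram shares its skew Schur function with no other diagram (Theorem~\ref{the:sym}).
\item If each $E_i$ is a ribbon or is symmetric, then every diagram with the same skew Schur function as $E_1\circ\cdots\circ E_r$ is obtained by rotating ribbon factors, and the number of these diagrams is a power of two (Theorem~\ref{the:tower}).
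\item For every connected $D$ and every ribbon $R$, all coincidences involving $D\circ R$ come from those involving $D$ and those involving $R$ (Theorem~\ref{the:ribbon}).
\item For every connected $\lambda/\mu$ with $\ell$ rows and every $k\geq 2\ell$, the diagram $k\lambda/k\mu$ is determined up to rotation by its skew Schur function (Theorem~\ref{the:stretch}). This classifies the pairs of skew diagrams whose Littlewood--Richardson coefficients agree after every stretching (Corollary~\ref{cor:LR}).
\end{enumerate}
We do not prove the conjecture in full.

Our method rests on the fact that the gradient of a suitably normalized skew Schur function is a product of two series, one attached to each end of the diagram. An equality of skew Schur functions then forces a cubic identity. For ribbons, the leading term of this identity is the comparison of coarsenings with three parts that was used in \cite{BTvW}. The identity itself holds for all connected diagrams.

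Section~\ref{sec:background} fixes notation and states the known results that we use. The identity is proved in Section~\ref{sec:identities}, together with a new necessary condition for arbitrary diagrams, Theorem~\ref{the:ends}. Sections~\ref{sec:sym}, \ref{sec:comp} and \ref{sec:stretch} treat symmetric, composite and stretched diagrams, respectively.

\section{Background and preliminaries}\label{sec:background}

\subsection{Skew diagrams and words}
Skew diagrams are drawn in English notation, up to translation and the removal of empty rows and columns. A \emph{ribbon} is an edgewise connected skew diagram with no $2\times2$ square. We write $D^*$ for the rotation of $D$ through $180^\circ$, so $D$ is symmetric if $D=D^*$.

Let $D$ be connected and meet $N$ diagonals. Its boundary consists of an upper and a lower lattice path from its southwest corner to its northeast corner. Number the steps of each path $0,1,\ldots,N$. Let $A$ and $B$ be the sets of north steps of the upper and lower path, respectively. The \emph{word} of $D$ is $w=w_0w_1\cdots w_N$, where
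$$w_n=\begin{cases}\uu& n\in A\setminus B,\\ \dd& n\in B\setminus A,\\ \nn& n\in A\cap B,\\ \ee&\text{otherwise.}\end{cases}$$
The number of cells on the $n$th diagonal is the number of letters $\uu$ minus the number of letters $\dd$ in $w_0\cdots w_{n-1}$. A word comes from a connected diagram exactly when this difference is positive for $1\leq n\leq N$ and is zero for the whole word. The word $w^*$ of $D^*$ is obtained by reversing $w$ and exchanging $\uu$ with $\dd$.

We call $n$ a \emph{level} position if $w_n\in\{\nn,\ee\}$. Its \emph{colour} $c_n$ is $1$ if $w_n=\nn$ and $0$ if $w_n=\ee$. Thus $D$ is a ribbon if and only if $1,\ldots,N-1$ are all level.

A \emph{block} is either a single letter $\nn$ or $\ee$, or the word of a connected diagram. There is a unique factorization $w=\uu\, C_1\cdots C_s\,\dd$ into blocks $C_i$, which we call the blocks of $w$.

\begin{example}
The partitions $(2,1)$ and $(2,2)$ have words $\uu\nn\ee\dd$ and $\uu\uu\dd\dd$. The symmetric diagram $(3,3,2)/(1)$ has word $\uu\,(\uu\dd)(\uu\dd)\,\dd$, with two blocks.
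\end{example}

\subsection{Skew Schur functions}
By \cite[Theorem 7.19.7]{ECII} we have $s_D=\sum_T F_{\com(T)}$, where $T$ runs over the standard Young tableaux of shape $D$, $\com(T)$ is the descent composition, and $F$ denotes the fundamental basis. We say $D$ and $D'$ are \emph{equivalent}, written $D\sim D'$, if $s_D=s_{D'}$.

We work in the polynomial ring $\mathbb{Q}[h_1,h_2,\ldots]$ on the complete symmetric functions. Here $h_n$ has \emph{weight} $n$, $h_0=1$, and $h_n=0$ for $n<0$. The Jacobi--Trudi identity \cite[Theorem 7.16.1]{ECII} reads
\begin{equation}\label{eq:JT}
s_D=\det(h_{b-a})_{b\in B,\,a\in A}.
\end{equation}
We use two results of Reiner, Shaw and van Willigenburg.

\begin{theorem}[{\cite[Section 6 and Corollary 8.11]{RSvW}}]\label{the:RSvW}\leavevmode
\begin{enumerate}[(i)]
\item If $D$ is connected then $s_D$ is irreducible in $\mathbb{Q}[h_1,h_2,\ldots]$.
\item Equivalent diagrams have the same multiset of row lengths. They also have the same multiset of overlaps of adjacent rows, where the overlap of two rows is the number of columns that meet both.
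\end{enumerate}
\end{theorem}

Since $s_D$ is the product of the functions of the components of $D$, a diagram equivalent to a connected one is connected. \emph{From now on all diagrams are connected, except in Corollary~\ref{cor:LR}.}

\subsection{Composition of diagrams}
\begin{definition}
Let $D$ have word $w_0\cdots w_M$ and let $E$ have word $\uu\, x\,\dd$. The \emph{composition} $D\circ E$ is the diagram with word
$$w_0\,x\,w_1\,x\cdots x\,w_M.$$
\end{definition}

Geometrically, each cell of $D$ is replaced by a copy of $E$. This is the operation $\circ_\emptyset$ of \cite{MvW}, which extends those of \cite{BTvW,RSvW}. It is associative, and $(D\circ E)^*=D^*\circ E^*$. If $E$ meets $g$ diagonals, then the letters of $D$ occupy the positions divisible by $g$. The classification for ribbons is the following.

\begin{theorem}[{\cite[Theorem 4.1]{BTvW}}]\label{the:BTvW}
Two ribbons $R,R'$ are equivalent if and only if $R=R_1\circ\cdots\circ R_s$ and $R'=R_1'\circ\cdots\circ R_s'$ for some ribbons $R_i$, with $R_i'\in\{R_i,R_i^*\}$. The class of $R$ has $2^{\kappa(R)}$ elements, where $\kappa(R)$ is the number of nonsymmetric factors in the irreducible factorization of $R$.
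\end{theorem}

\section{Identities satisfied by equivalent diagrams}\label{sec:identities}

Let $H=\sum_{n\geq0}h_nt^n$ and $\partial_n=\partial/\partial h_n$. For a series $f$ in $t$ we write $f_n$ or $[t^n]f$ for its coefficients, and $\ord f$ for the least $n$ with $f_n\neq0$. A pair of series $(f,\tilde f)$ \emph{obeys} the word $w$ at $n$ if
$$f_n=0\ \text{ when }w_n\in\{\ee,\dd\},\qquad \tilde f_n=0\ \text{ when }w_n\in\{\nn,\dd\}.$$

\begin{definition}\label{def:p}
Let $D$ have word $w=w_0\cdots w_N$. Let $p_D$ be the polynomial in $t$ of degree less than $N$, with constant term $1$ and coefficients in $\mathbb{Q}(h_1,h_2,\ldots)$, such that $(p_D,Hp_D)$ obeys $w$ at $1,\ldots,N-1$. Put
$$q_D=p_{D^*},\qquad \psi_D=[t^N]Hp_D.$$
\end{definition}

These conditions form a square linear system, whose matrix is that of \eqref{eq:JT} with row $N$ and column $0$ deleted. It is block triangular. A block $\nn$ of $w$ contributes the diagonal entry $1$, and a block that is the word of a diagram $C$ contributes a diagonal block of determinant $s_C\neq0$. Hence $p_D$ exists, is unique, and is computed one block at a time. If a block of $w$ ends at position $n$, then the coefficients of $p_D$ up to $t^n$ depend only on $w_0\cdots w_n$ and $h_1,\ldots,h_n$.

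The variable $h_N$ occurs in \eqref{eq:JT} only in row $N$ and column $0$, and no later variable occurs. By Cramer's rule
\begin{equation}\label{eq:psi}
\psi_D=\frac{s_D}{\partial_Ns_D}\ \in\ h_N+\mathbb{Q}(h_1,\ldots,h_{N-1}).
\end{equation}

\begin{example}
For $D=(2,2)$ we have $p_D=1-(h_2/h_1)t$ and $\psi_D=h_3-h_2^2/h_1$.
\end{example}

Suppose $(f,\tilde f)$ obeys $w$ and $(g,\tilde g)$ obeys $w^*$ at $1,\ldots,N-1$. Checking the four letters shows that $\tilde f_ng_{N-n}=f_n\tilde g_{N-n}=0$ for $0<n<N$. Therefore
\begin{equation}\label{eq:pair}
[t^N]\tilde fg=\tilde f_0g_N+\tilde f_Ng_0,\qquad [t^N]f\tilde g=f_0\tilde g_N+f_N\tilde g_0.
\end{equation}

Let $H^+=1+\sum_{n\geq 1} h_n^+t^n$ be a second series with independent coefficients. A superscript $+$ will mean that each $h_n$ is replaced by $h_n^+$.

\begin{lemma}\label{lem:grad}
We have $\psi_{D^*}=\psi_D$ and
\begin{equation}\label{eq:two}
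[t^N](H-H^+)\,p_D\,q_D^+=\psi_D-\psi_D^+.
\end{equation}
Moreover, the following are equivalent:
\begin{enumerate}[(i)]
\item $D\sim D'$;
\item $\psi_D=\psi_{D'}$;
\item $D'$ also meets $N$ diagonals, and $p_Dq_D\equiv p_{D'}q_{D'}\pmod{t^N}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply \eqref{eq:pair} to $(p_D,Hp_D)$ and $(q_D^+,H^+q_D^+)$. The left side of \eqref{eq:two} is then $\psi_D-\psi_{D^*}^+$. Taking $H^+=H$ gives $\psi_{D^*}=\psi_D$, and \eqref{eq:two} follows.

By \eqref{eq:psi}, (i) implies (ii). The fraction in \eqref{eq:psi} is in lowest terms by Theorem~\ref{the:RSvW}(i), so (ii) implies that $s_D$ and $s_{D'}$ are proportional. They are then equal, since the lexicographically leading monomial of a skew Schur function has coefficient $1$.

Differentiating \eqref{eq:two} at $H^+=H$ gives $\partial_n\psi_D=[t^{N-n}]p_Dq_D$ for $1\leq n\leq N$. As $\psi_D$ is homogeneous of weight $N$, it is determined by these derivatives. Hence (ii) and (iii) are equivalent.
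\end{proof}

Now let $D\sim D'$, and abbreviate $p_D,q_D,p_{D'},q_{D'}$ to $p,q,p',q'$. Working modulo $t^N$, define
$$u=p'/p,\qquad v=q'/p,\qquad\text{so that}\qquad q=uvp$$
by Lemma~\ref{lem:grad}(iii). The series $u$ compares $D'$ with $D$, and $v$ compares $D'^*$ with $D$. For $0<x<N$ put
$$\alpha_x=\partial_x\log u,\qquad \beta_x=\partial_x\log v.$$
These are series in $t$ with no constant term. The next lemma is our main tool.

\begin{lemma}\label{lem:cubic}
Let $D\sim D'$ and $0<x,y,z<N$. Then
\begin{equation}\label{eq:quad}
[t^N]\,pq\,(t^x\alpha_y+t^y\alpha_x)=0
\end{equation}
and
\begin{equation}\label{eq:cubic}
[t^N]\,pq\sum t^x\alpha_y\beta_z=0,
\end{equation}
where the sum is over the six permutations of $x,y,z$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:two} to $D,D^*,D'$ and $D'^*$. It shows that $[t^N](H-H^+)f$ has the same value for
$$f=pq^+,\quad qp^+,\quad p'q'^+,\quad q'p'^+.$$
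Since $H-H^+$ has no constant term, only $f$ modulo $t^N$ matters. Modulo $t^N$ we have
\begin{align*}
p'q'^+-pq^+&=pq^+(u-u^+)/u^+,\\
pq^++qp^+-p'q'^+-q'p'^+&=pp^+(u-u^+)(v-v^+).
\end{align*}
Substitute $H^+=H+\varepsilon\xi$, where $\xi=\sum_{0<x<N}\xi_xt^x$. Take the coefficient of $\varepsilon^2$ in the identity given by the first line, and of $\varepsilon^3$ in that given by the second. Using $p^2uv=pq$, we get
$$[t^N]\,pq\,\xi\sum_x\xi_x\alpha_x=0,\qquad [t^N]\,pq\,\xi\Big(\sum_x\xi_x\alpha_x\Big)\Big(\sum_x\xi_x\beta_x\Big)=0.$$
The $\xi_x$ are arbitrary, so polarizing gives \eqref{eq:quad} and \eqref{eq:cubic}.
\end{proof}

We close this section with a necessary condition for arbitrary diagrams. Suppose $D\neq D'$ meet the same number of diagonals. Read their blocks from left to right, and let $m(D,D')$ be the position at which the first two unequal blocks begin.

\begin{lemma}\label{lem:first}
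We have $\ord(p_D-p_{D'})=m(D,D')$.
\end{lemma}

\begin{proof}
We use induction on $N$. Write $p=p_D$, $p'=p_{D'}$ and $m=m(D,D')$, and let $C\neq C'$ be the blocks beginning at $m$. Then $p\equiv p'\pmod{t^m}$, and we must show that $p_m\neq p'_m$.

For $k\geq m$, the series $\partial_kp$ is divisible by $t^m$, and the pair
$$(f,\tilde f)=t^{-m}\big(\partial_kp,\ H\partial_kp+t^kp\big)$$
obeys $C$ at all of its positions. If $C=\ee$, then $\partial_kp_m=0$ for all $k\geq m$. If $C=\nn$, then $\partial_mp_m=-1$ and $\partial_kp_m=0$ for $k>m$. If $C$ is the word of a diagram meeting $l$ diagonals, then \eqref{eq:pair} gives $[t^l]\tilde fq_C=0$ and $[t^l]fHq_C=f_0\psi_C$. In this case
$$\partial_kp_m=-\psi_C^{-1}\,[t^{m+l-k}]\,p\,q_C\qquad(k\geq m).$$

Suppose $p_m=p'_m$. By these formulas, $C$ and $C'$ are words of diagrams with the same $l$, we have $\psi_C=\psi_{C'}$, and
\begin{equation}\label{eq:inner}
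p\,q_C\equiv p'q_{C'}\pmod{t^{l+1}}.
\end{equation}
Let $n=m(C,C')<l$. By induction and Lemma~\ref{lem:grad}(iii),
$$\ord(q_C-q_{C'})=\ord(p_C-p_{C'})=n.$$
On the other hand, once $p_0,\ldots,p_m$ are known, the conditions on the successive blocks of $C$ determine the following coefficients of $p$. Hence $p\equiv p'\pmod{t^{m+n}}$. As $m\geq1$, this contradicts \eqref{eq:inner}.
\end{proof}

\begin{theorem}\label{the:ends}
If $D\sim D'$ and $D\neq D'$, then $m(D,D')=m(D^*,D'^*)$. That is, the blocks of two equivalent diagrams agree for exactly the same distance from each end.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:first}, these two numbers are the orders of $p'/p-1$ and $q/q'-1$. Both orders are less than $N$, and $p'/p\equiv q/q'\pmod{t^N}$.
\end{proof}

\section{Skew Schur functions of symmetric diagrams}\label{sec:sym}

In this section we show that a symmetric diagram is alone in its class. The argument needs only the following weaker property, which will also be used for compositions.

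\begin{definition}
A diagram $D$ meeting $N$ diagonals is \emph{tame} if, for every $n<N$, the coefficient of $t^n$ in $q_D/p_D$ depends only on $h_1,\ldots,h_n$.
\end{definition}

A symmetric diagram is tame, because $q_D=p_D$.

\begin{lemma}\label{lem:nodrop}
If $D$ is tame and $D\sim D'$, then $\ord\alpha_x\geq x$ for $0<x<N$.
\end{lemma}

\begin{proof}
Suppose not, and let $e\geq1$ be the largest value of $x-\ord\alpha_x$. Put $a_x=[t^{x-e}]\alpha_x$. Since $\alpha_x$ has no constant term, $a_x=0$ for $x\leq e$. By tameness, $\alpha_x+\beta_x=\partial_x\log(q/p)$ is divisible by $t^x$. Hence $\ord\beta_x\geq x-e$ and $[t^{x-e}]\beta_x=-a_x$.

Choose $x$ with $a_x\neq0$, and let $y=N+e-x$. Since $e<x<N$, we also have $e<y<N$. Both terms in \eqref{eq:quad} have order at least $N$, so
$$a_x+a_y=0.$$
Now take $z=e$ in \eqref{eq:cubic}. Every term has order at least $x+y+z-2e=N$, so
$$a_xa_y+a_ya_z+a_za_x=0.$$
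As $a_z=0$, these two equations give $a_x^2=0$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:mix}
Let $D$ be tame and $D\sim D'$, with words $w$ and $w'$. Then $w'_n=w_n$ for every $n$ such that $w_n^*=w_n$.
\end{lemma}

\begin{proof}
Fix $0<n<N$, and let $a_n=[t^n]\alpha_n$. Let $V_n$ be the space of vectors $(\sigma,\tilde\sigma)$ such that $(\sigma t^n,\tilde\sigma t^n)$ obeys $w$ at $n$. For $w_n=\uu,\nn,\ee,\dd$ it is the whole plane, the first axis, the second axis and zero, respectively. Define $V_n'$ from $w'$ in the same way.

For $(\sigma,\tilde\sigma)\in V_n$, replace $H$ by
$$\frac{Hp+\varepsilon\tilde\sigma t^n}{p+\varepsilon\sigma t^n},$$
and work to first order in $\varepsilon$. By the uniqueness in Definition~\ref{def:p}, this adds $\varepsilon(\sigma,\tilde\sigma)t^n$ to $(p,Hp)$. Modulo $t^{n+1}$ it adds $\varepsilon(\tilde\sigma-\sigma)t^n$ to $H$. So, by Lemma~\ref{lem:nodrop}, it adds $\varepsilon a_n(\tilde\sigma-\sigma)t^n$ to $u$ modulo $t^{n+1}$. The pair $(p',Hp')=u\,(p,Hp)$ still obeys $w'$. Therefore the linear map
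$$(\sigma,\tilde\sigma)\longmapsto\big(\sigma+a_n(\tilde\sigma-\sigma),\ \tilde\sigma+a_n(\tilde\sigma-\sigma)\big),$$
which has determinant $1$, takes $V_n$ into $V_n'$.

The dimensions of the $V_n$ sum to $N-1$, as do those of the $V_n'$. Hence $\dim V_n=\dim V_n'$ for every $n$, so $w$ and $w'$ have the letters $\uu$ and $\dd$ in the same positions. At a level position, the displayed map shows that $a_n=c_n-c_n'$.

It remains to consider a level position $n$ with $w_n^*=w_n$. Then $N-n$ is level and $c_{N-n}=c_n$. By \eqref{eq:quad} and Lemma~\ref{lem:nodrop} we have $a_n+a_{N-n}=0$, that is,
$$c'_n+c'_{N-n}=2c_n.$$
All colours are $0$ or $1$, so $c'_n=c_n$.
\end{proof}

\begin{theorem}\label{the:sym}
Let $D$ be a connected symmetric diagram. Then $s_{D'}=s_D$ if and only if $D'=D$.
\end{theorem}

\begin{proof}
The diagram $D$ is tame, and Lemma~\ref{lem:mix} applies at every position.
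\end{proof}

Rotation acts on each equivalence class, and by Theorem~\ref{the:sym} it has a fixed point only in classes of size one. So every class has size one or even size. The theorem also gives information about diagrams that are not symmetric.

\begin{corollary}
If the sequence of diagonal lengths of $D$ is a palindrome, then every diagram equivalent to $D$ has this same sequence of diagonal lengths.
\end{corollary}

\begin{proof}
Let $D_0$ be obtained by changing every $\nn$ in the word of $D$ to $\ee$. It has the same diagonal lengths as $D$. The terms of \eqref{eq:JT} with the fewest factors $h_n$, $n>0$, are those that use every entry $h_0$, and their sum is $\pm s_{D_0}$; compare the bottom Schur functions of \cite{CS}. Thus $D\sim D'$ implies $D_0\sim D_0'$. The hypothesis says that $D_0$ is symmetric, so $D_0'=D_0$.
\end{proof}

\section{Skew Schur functions of composite diagrams}\label{sec:comp}

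This section is devoted to the following classification, which contains Theorem~\ref{the:sym} and extends Theorem~\ref{the:BTvW}.

\begin{theorem}\label{the:tower}
Let $F=E_1\circ\cdots\circ E_r$, where each $E_i$ is a ribbon or a connected symmetric diagram. Then $s_{F'}=s_F$ if and only if $F'=E_1'\circ\cdots\circ E_r'$, where
\begin{enumerate}[(i)]
\item $E_i'=E_i$ if $E_i$ is symmetric, and
\item $E_i'$ is obtained by rotating factors of $E_i$, as in Theorem~\ref{the:BTvW}, if $E_i$ is a ribbon.
\end{enumerate}
The class of $F$ has $2^\kappa$ elements, where $\kappa$ is the sum of $\kappa(E_i)$ over the ribbons $E_i$.
\end{theorem}

We first describe the effect of composition on our series. That composition corresponds to a substitution for the variables $h_n$ is an idea of \cite{BTvW,RSvW,MvW}.

Let $E$ have word $\uu\, x\,\dd$ and meet $g$ diagonals. Let $P_E$ be the power series with constant term $1$ such that $(P_E,HP_E)$ obeys the infinite word $\uu\, x\,\ee\, x\,\ee\, x\cdots$. Like $p_D$, it is determined block by block. Put $\Phi_j=[t^{jg}]HP_E$, and write $f(\Phi)$ for the result of substituting $\Phi_j$ for $h_j$ in $f$.

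\begin{lemma}\label{lem:subst}
Let $D,D',E$ be diagrams, and let $D\circ E$ meet $N$ diagonals.
\begin{enumerate}[(i)]
\item $D\circ E\sim D\circ E^*$.
\item $D\circ E\sim D'\circ E$ if and only if $D\sim D'$.
\item If $D$ is tame and $E$ is a ribbon or is symmetric, then $D\circ E$ is tame.
\end{enumerate}
\end{lemma}

\begin{proof}
For $j\geq1$ we have $\Phi_j=\psi_{(j)\circ E}$, where $(j)$ is a row of $j$ cells. By \eqref{eq:psi},
\begin{equation}\label{eq:Phi}
\Phi_j\in h_{jg}+\mathbb{Q}(h_1,\ldots,h_{jg-1}),
\end{equation}
so $\Phi_1,\Phi_2,\ldots$ are algebraically independent. They are unchanged when $E$ is replaced by $E^*$, because $(j)\circ E^*=((j)\circ E)^*$.

Let $f$ be any series. The pair $\big(P_Ef(t^g),\,HP_Ef(t^g)\big)$ obeys the word of $D\circ E$ at every position not divisible by $g$. Its coefficients of $t^{jg}$ are $f_j$ and $\sum_i\Phi_if_{j-i}$. Taking $f=p_D(\Phi)$ gives
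$$p_{D\circ E}\equiv P_E\cdot p_D(\Phi)\big|_{t\mapsto t^g}\pmod{t^N},\qquad \psi_{D\circ E}=\psi_D(\Phi).$$
Parts (i) and (ii) now follow from Lemma~\ref{lem:grad}.

For (iii), we have
$$\frac{q_{D\circ E}}{p_{D\circ E}}\equiv\frac{P_{E^*}}{P_E}\cdot\frac{q_D}{p_D}(\Phi)\Big|_{t\mapsto t^g}\pmod{t^N}.$$
In the second factor, the coefficient of $t^n$ depends only on $h_1,\ldots,h_n$, by \eqref{eq:Phi} and the tameness of $D$. The first factor is $1$ if $E$ is symmetric. If $E$ is a ribbon then all blocks of the infinite word are single letters, so the coefficients of $t^n$ in $P_E$ and $P_{E^*}$ depend only on $h_1,\ldots,h_n$.
\end{proof}

We now remove the last factor of a composition, beginning with the case where it is symmetric.

\begin{lemma}\label{lem:symfactor}
Let $D$ be tame and $E$ symmetric. Then $F'\sim D\circ E$ if and only if $F'=D'\circ E$ for some $D'\sim D$.
\end{lemma}

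\begin{proof}
Suppose $F'\sim D\circ E$. The diagram $D\circ E$ is tame by Lemma~\ref{lem:subst}(iii). Its word agrees with that of its rotation $D^*\circ E$ at every position not divisible by $g$. By Lemma~\ref{lem:mix}, the word of $F'$ has the same letters at those positions. Hence $F'=D'\circ E$ for some $D'$. Lemma~\ref{lem:subst}(ii) gives $D'\sim D$, and also gives the converse.
\end{proof}

When the last factor is a ribbon, no hypothesis on $D$ is needed. We use the following lemma on signs.

\begin{lemma}\label{lem:signs}
Let $g$ divide $N$, and let $X$ be the set of elements of $\mathbb{Z}/N\mathbb{Z}$ not divisible by $g$. Let $\delta,\delta':X\to\{0,\pm1\}$ be odd functions with $|\delta'_x|=|\delta_x|$ for all $x$, and suppose that
\begin{equation}\label{eq:signs}
|\delta'_x+\delta'_y-\delta'_{x+y}|=|\delta_x+\delta_y-\delta_{x+y}|\qquad\text{whenever }x,y,x+y\in X.
\end{equation}
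If $\delta$ has period $g$, then so does $\delta'$.
\end{lemma}

\begin{proof}
Otherwise there are $x\equiv x'\pmod g$ with $\delta'_x=1$ and $\delta'_{x'}=-1$. Let $o$ be the additive order of $x$ modulo $g$. We claim that
$$\delta'_{jx}=1\quad\text{and}\quad\delta_{jx}=\delta_x\qquad\text{for }1\leq j<o.$$
This is clear for $j=1$. Suppose it holds for $j$, where $j+1<o$. The right side of \eqref{eq:signs} is the same for $(x,jx)$ and for $(x',jx)$. Hence
$$|2\delta_x-\delta_{(j+1)x}|=|2-\delta'_{(j+1)x}|=|\delta'_{x'+jx}|\leq1.$$
Since $\delta_x=\pm1$, the claim follows for $j+1$.

Taking $j=o-1$ gives $\delta_x=\delta_{-x}=-\delta_x$, a contradiction.
\end{proof}

\begin{theorem}\label{the:ribbon}
Let $D$ be any connected diagram and $R$ a ribbon. Then $F'\sim D\circ R$ if and only if $F'=D'\circ R'$ for a diagram $D'\sim D$ and a ribbon $R'\sim R$.
\end{theorem}

\begin{proof}
Sufficiency follows from Theorem~\ref{the:BTvW} and Lemma~\ref{lem:subst}(i) and (ii), by rotating the factors of $R$ one at a time.

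For necessity, let $F=D\circ R$ meet $N$ diagonals, let $R$ have $g$ cells, and suppose $F'\sim F$. We use the specialization
\begin{equation}\label{eq:spec}
h_n=0\quad\text{whenever }g\nmid n.
\end{equation}
It splits the matrix in \eqref{eq:JT} into one submatrix for each residue modulo $g$.

First we find $D'$. Under \eqref{eq:spec}, $s_F$ becomes $\pm s_D(h_g,h_{2g},\ldots)$, which is irreducible and involves $h_N$. So each submatrix for $F'$ is square. Only the submatrix for the residue $0$ contains $h_N$, so each of the others has a nonzero constant determinant. A nonzero term of such a determinant pairs each column $a$ with a row $b\geq a$ and has weight zero. Hence its row and column sets coincide. Thus every position not divisible by $g$ is level in $F'$. The remaining letters form the word of a connected diagram $D'$. The submatrix for the residue $0$ gives $s_{D'}=\pm s_D$, so $D'\sim D$.

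Next we show that the colours $c'_x$ of $F'$, for $g\nmid x$, have period $g$. Use the notation of Lemma~\ref{lem:cubic} for the pair $F,F'$. The linear systems defining $p,q,p',q'$ remain invertible under \eqref{eq:spec}, since their determinants become, up to sign, those for $D$ and $D'$. So we may specialize \eqref{eq:quad} and \eqref{eq:cubic}. The four series become series in $t^g$.

Let $g\nmid x$. The derivative $\partial_xp$ is determined by having no constant term and by the condition that $(\partial_xp,\,H\partial_xp+t^xp)$ obeys the word of $F$ at $1,\ldots,N-1$. After specialization this system splits by residues, and only the residue of $x$ has a nonzero inhomogeneous term. All positions with that residue are level, so $\partial_xp\equiv-c_xt^x\pmod{t^{x+1}}$. The same argument applies to $p'$ and $q'$. Therefore, modulo $t^{x+1}$,
$$\alpha_x\equiv a_xt^x,\qquad\beta_x\equiv b_xt^x,\qquad\text{where}\quad a_x=c_x-c'_x,\quad b_x=c_x-c'_{N-x}.$$

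Equation \eqref{eq:quad} now gives
\begin{equation}\label{eq:sum}
c'_x+c'_{N-x}=c_x+c_{N-x}.
\end{equation}
As the colours are $0$ or $1$, it follows that $a_xb_x=0$. So if $x+y+z=N$, and none of $x,y,z$ is divisible by $g$, then \eqref{eq:cubic} can be written as
\begin{equation}\label{eq:prod}
(a_x+a_y+a_z)(b_x+b_y+b_z)=0.
\end{equation}
Put
$$\delta_x=c_x-c_{N-x}=b_x+a_x,\qquad\delta'_x=c'_x-c'_{N-x}=b_x-a_x.$$
These are odd functions modulo $N$, and $|\delta_x|=|\delta'_x|$. By \eqref{eq:prod},
$$|\delta_x+\delta_y+\delta_z|=|\delta'_x+\delta'_y+\delta'_z|$$
when $x+y+z=N$, and by oddness also when $x+y+z=2N$. This is \eqref{eq:signs}. The colours of $F$ have period $g$ away from the multiples of $g$, so Lemma~\ref{lem:signs} shows that $\delta'$ has period $g$. By \eqref{eq:sum}, so does $c'$.

Hence $F'=D'\circ R'$ for a ribbon $R'$ with $g$ cells. Before specialization, the series $p,q,p',q'$ reduce modulo $t^g$ to $p_R,q_R,p_{R'},q_{R'}$. So $R\sim R'$ by Lemma~\ref{lem:grad}(iii).
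\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:tower}]
We use induction on $r$, reading the empty composition as a single cell. A single cell is tame, so $D=E_1\circ\cdots\circ E_{r-1}$ is tame by Lemma~\ref{lem:subst}(iii). If $E_r$ is symmetric, apply Lemma~\ref{lem:symfactor} to $D\circ E_r$. If it is a ribbon, apply Theorems~\ref{the:ribbon} and \ref{the:BTvW}. In either case the class of $D$ is known by induction, and this gives the description of the class of $F$.

Given the number of diagonals of each $E_i'$, the factors can be read from the word of $F'$. So distinct choices of factors give distinct diagrams, and the count follows from Theorem~\ref{the:BTvW}.
\end{proof}

\begin{example}
Let $R$ be the ribbon $(2,1)$, and let $S_0,\ldots,S_r$ be any connected symmetric diagrams. Exactly $2^r$ diagrams have the same skew Schur function as
$$S_0\circ R\circ S_1\circ R\circ\cdots\circ R\circ S_r.$$
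They are obtained by replacing some copies of $R$ with $R^*$.
\end{example}

\section{Skew Schur functions of stretched diagrams}\label{sec:stretch}

For $D=\lambda/\mu$ and $k\geq1$, the \emph{stretched} diagram $kD=k\lambda/k\mu$ is obtained by repeating each column $k$ times. In this section $D$ is an arbitrary connected diagram.

\begin{theorem}\label{the:stretch}
Let $D$ be connected with $\ell$ rows, and let $k\geq2\ell$. Then $s_{F}=s_{kD}$ if and only if $F=kD$ or $F=(kD)^*$.
\end{theorem}

Suppose $F\sim kD$. By Theorem~\ref{the:RSvW}(ii), $F$ has $\ell$ rows, and all its row lengths and adjacent overlaps are divisible by $k$. So $F=kD'$, where $D'$ has the same number $M$ of columns as $D$.

Number the rows of $D$ from the bottom, and let row $j$ occupy the columns $a_{j-1}+1,\ldots,b_j$. Thus $a_0=0$ and $b_\ell=M$. Record the junction between rows $i$ and $i+1$ by the Laurent monomial
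$$\Gamma_i(x,y)=x^{b_i}y^{-a_i}\qquad(0<i<\ell).$$
These monomials determine $D$. Define $\Gamma_i^*,\Gamma_i',\Gamma_i'^*$ in the same way from $D^*,D',D'^*$. Then
\begin{equation}\label{eq:rot}
y^M\Gamma_{\ell-i}(x,y)=x^M\Gamma_i^*(y,x),
\end{equation}
and likewise for $D'$. The roles of $\alpha$ and $\beta$ will be played by
$$U_i=\Gamma_i'-\Gamma_i,\qquad V_i=\Gamma_i'^*-\Gamma_i.$$
Here the analogue of Lemma~\ref{lem:cubic} is an identity of Laurent polynomials.

\begin{lemma}\label{lem:junction}
\leavevmode
\begin{enumerate}[(i)]
\item For each $i$, at least one of $U_i,V_i$ is zero.
\item $y^MU_{\ell-i}(x,y)=-x^MU_i(y,x)$, and the same holds for $V$.
\item If $U_i\neq0$, $V_j\neq0$ and $i+j<\ell$, then
\begin{equation}\label{eq:UV}
U_i(x,z)V_j(y,z)=U_i(x,y)V_{i+j}(y,z)+U_{i+j}(x,z)V_j(y,x).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Write $Z_{s,e}=h_{ke+s-1}$. The matrix in \eqref{eq:JT} for $kD$ has entries $Z_{j-i,\,b_j-a_i}$, where $1\leq j\leq\ell$ and $0\leq i<\ell$. The $2\ell-1$ possible values of $s=j-i$ are distinct modulo $k$, and every entry with $s\geq0$ has positive weight. We may therefore set $Z_{s,e}=0$ for $s<0$ and $Z_{0,e}=1$ in both matrices, keeping the entries with $s>0$ as independent variables. The determinant becomes
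\begin{equation}\label{eq:chains}
\sum_{0=i_0<i_1<\cdots<i_r=\ell}(-1)^{\ell-r}\prod_{n=1}^rZ_{i_n-i_{n-1},\ b_{i_n}-a_{i_{n-1}}},
\end{equation}
and this polynomial is the same for $D$ and $D'$.

Let $s_1,\ldots,s_r$ be positive integers with sum $\ell$, and apply the operator
$$\prod_{n=1}^r\Big(\sum_ex_n^e\,\frac{\partial}{\partial Z_{s_n,e}}\Big)$$
to \eqref{eq:chains}. This selects the chains whose gaps are $s_1,\ldots,s_r$ in some order.

For $r=2$ and $s_1=i$, the result is $\pm x_2^M(\Gamma_i+\Gamma_i^*)(x_1,x_2)$. Hence
\begin{equation}\label{eq:Gsum}
\Gamma_i+\Gamma_i^*=\Gamma_i'+\Gamma_i'^*.
\end{equation}
All four terms are monomials, which proves (i). Part (ii) follows from \eqref{eq:rot} and \eqref{eq:Gsum}.

For $r=3$, the result is, up to sign,
$$\sum x_2^M\,\Gamma_{s_1}(x_1,x_2)\,\Gamma^*_{s_3}(x_3,x_2),$$
summed over the six permutations of the subscripts $1,2,3$. Subtract this from the corresponding sum for $D'$, and use $\Gamma^*=\Gamma+U+V$. We obtain
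$$\sum x_2^M\,U_{s_1}(x_1,x_2)\,V_{s_3}(x_3,x_2)=0.$$
Take $(s_1,s_2,s_3)=(i,j,\ell-i-j)$ and $(x_1,x_2,x_3)=(x,y,z)$. By (i) we have $V_i=U_j=0$, so only three terms remain:
$$z^MU_i(x,z)V_j(y,z)+y^MU_i(x,y)V_{\ell-i-j}(z,y)+x^MU_{\ell-i-j}(z,x)V_j(y,x)=0.$$
Applying (ii) to the last two terms and dividing by $z^M$ gives \eqref{eq:UV}.
\end{proof}

Each nonzero $U_i$ or $V_i$ is a difference of two distinct monomials. Say that it is of the \emph{first kind} if they have different exponents in the first variable, and of the \emph{second kind} if they have different exponents in the second. It may be of both kinds. By Lemma~\ref{lem:junction}(ii), replacing $i$ with $\ell-i$ exchanges the two kinds.

\begin{lemma}\label{lem:kinds}
Let $U_i\neq0$, $V_j\neq0$ and $i+j<\ell$.
\begin{enumerate}[(i)]
\item If $U_i$ and $V_j$ are both of the first kind, then so is $U_{i+j}$ or $V_{i+j}$.
\item $U_i$ and $V_j$ are not both of the second kind.
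\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:junction}(i), exactly one term on the right of \eqref{eq:UV} is nonzero. The identity is unchanged on exchanging $(U,i,x)$ with $(V,j,y)$, so we may assume
$$U_i(x,z)V_j(y,z)=U_i(x,y)V_{i+j}(y,z).$$
Then $U_i(x,z)/U_i(x,y)$ does not depend on $x$. Hence $U_i(x,z)=f(x)g(z)$, where one of $f,g$ is a monomial and the other is a binomial, and
$$g(z)V_j(y,z)=g(y)V_{i+j}(y,z).$$

If $U_i$ is of the first kind, then $g$ is a monomial. So $V_{i+j}$ is a monomial multiple of $V_j$, which proves (i).

If $U_i$ is of the second kind, then $g$ is a binomial with $g(1)=0$. So $V_j(1,z)=0$, and $V_j$ is not of the second kind. This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:stretch}]
Rotation preserves skew Schur functions, so only necessity needs proof. Suppose that $D'$ is neither $D$ nor $D^*$. Then some $U_i$ and some $V_j$ are nonzero. Since $i\mapsto\ell-i$ exchanges the two kinds, some $U_i$ and some $V_j$ are of the first kind. Choose $i$ and $j$ each as large as possible with this property.

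If $i+j<\ell$, then Lemma~\ref{lem:kinds}(i) contradicts the choice of $i$ or $j$. If $i+j=\ell$, then $U_j$ and $V_j$ are both nonzero, contradicting Lemma~\ref{lem:junction}(i). If $i+j>\ell$, then $U_{\ell-i}$ and $V_{\ell-j}$ are both of the second kind and their indices sum to less than $\ell$, contradicting Lemma~\ref{lem:kinds}(ii).
\end{proof}

Recall that the Littlewood--Richardson coefficients are given by $s_{\lambda/\mu}=\sum_\nu c^\lambda_{\mu,\nu}s_\nu$.

\begin{corollary}\label{cor:LR}
Let $\lambda/\mu$ and $\lambda'/\mu'$ be skew diagrams, not necessarily connected, and let $\lambda/\mu$ have $\ell$ rows. The following are equivalent:
\begin{enumerate}[(i)]
\item $c^{k\lambda}_{k\mu,\nu}=c^{k\lambda'}_{k\mu',\nu}$ for all $k\geq1$ and all $\nu$;
\item $c^{k\lambda}_{k\mu,\nu}=c^{k\lambda'}_{k\mu',\nu}$ for one $k\geq2\ell$ and all $\nu$;
\item the two diagrams have the same connected components, up to order and rotation.
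\end{enumerate}
\end{corollary}

\begin{proof}
Stretching acts separately on each component and commutes with rotation. So (iii) implies (i), which implies (ii). Assume (ii). By Theorem~\ref{the:RSvW}(i) and unique factorization, the components of the two stretched diagrams can be paired so that paired components are equivalent. Theorem~\ref{the:stretch} then gives (iii).
\end{proof}

\section{Further directions}

Three problems are suggested by our proofs.

The first is to extend Theorem~\ref{the:ribbon} from ribbons to arbitrary right factors, and to compositions $\circ_W$ with $W\neq\emptyset$. Neither case is covered here.

The second is the remaining core of the conjecture of \cite{MvW}: to produce a factorization from an equivalence $D\sim D'$ with $D'\neq D,D^*$. Lemma~\ref{lem:cubic} and Theorem~\ref{the:ends} hold for every such pair. For ribbons the leading terms of $\alpha$ and $\beta$ have the same degree, but in general they need not, and we have not determined all solutions of \eqref{eq:cubic} in that case.

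Lastly, the bound $k\geq2\ell$ in Theorem~\ref{the:stretch} serves only to separate the diagonals of the Jacobi--Trudi matrix. We ask whether the theorem already holds for every $k\geq2$.

\end{document}
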